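\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\prolim}[1]{\underset{#1}{\text{``$\lim$''}}\,}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Kan}{K^{\an}}
\newcommand{\Kc}{K^{\cont}}
\newcommand{\KHc}{KH^{\cont}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
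\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dq}{/\!\!/}
\newcommand{\ut}{\underline{t}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\title{Analytic \textit{K}-theory of arbitrary Tate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bass fundamental theorem, Milnor excision, and descent for the analytic $K$-theory of all complete Tate rings, together with descent for abstract blow-ups and invariance under uniform completion. Pro-homotopy invariance holds whenever the adic spectrum is finite dimensional. It can fail in infinite dimension, even if there is a noetherian ring of definition.
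\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Analytic $K$-theory $\Kan$ is an invariant of complete Tate rings with values in pro-spectra. It was introduced by Kerz, Saito, and Tamme in \cite{KSTI}, where the reader can find the motivation. In \cite{KSTII} they proved, for Tate rings with a noetherian ring of definition of finite Krull dimension,
\begin{itemize}
\item[(a)] the Bass fundamental theorem, Milnor excision, and descent for rational coverings;
\item[(b)] pro-homotopy invariance, a comparison with the $\A^1$-localization $\KHc$ of continuous $K$-theory, and the fundamental weak fibre sequence $K^{\pi^\infty}(A_0\on(\pi))\to \Kc(A_0)\to\Kan(A)$.
\end{itemize}
The closest later work is that of Dahlhausen, Yaylali, and Zhou \cite{DYZ}. Using the derived pro-cdh descent of \cite{KeST}, they extend the comparison in (b) to affinoid algebras over any non-archimedean field \cite[Prop.~4.19]{DYZ}. Building on \cite{And}, they also prove Nisnevich descent for $\Kc$ on analytic adic spaces, and for $\KHc$ on quasi-separated ones of finite dimension.

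In this note we determine which of the statements (a) and (b) need a finiteness hypothesis. \emph{The statements in \textup{(a)} hold for every complete Tate ring} (Corollaries~\ref{cor:bass} and~\ref{cor:milnor}, Theorem~\ref{thm:descent}). Not even sheafiness is needed, and the weak equivalences of \cite{KSTII} become equivalences of pro-spectra. In the same generality, $\Kan$ is invariant under uniform completion (Corollary~\ref{cor:uniform}) and satisfies cdh descent on models (Theorem~\ref{thm:cdh}).

\emph{The statements in \textup{(b)} hold as soon as $\Spa(A,A^\circ)$ has finite Krull dimension} (Theorem~\ref{thm:findim}). This covers the cases above and, for example, all finite dimensional perfectoid Tate rings. \emph{Without a dimension hypothesis all three are false}, even for a Tate ring with a noetherian ring of definition (Theorem~\ref{thm:counter}). The failure comes from an infinite colimit of pro-spectra in the definition of $\Kan$. The theory $\KHc$ does not suffer from it: we show that $\KHc$ has all the properties listed above for all Tate rings. Our counterexample involves infinitely many degrees at once, and we do not know whether $\Kan\to\KHc$ is always an isomorphism on each single homotopy pro-group.

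The proofs rest on a fibre sequence $\cD\to\Kan\to\KHc$, valid for all Tate rings (Theorem~\ref{thm:fund}). The term $\cD$ only sees $K$-theory in arbitrarily negative degrees. The term $\KHc$ is built, at each level of the pro-system, from truncating invariants, so that the results of Land and Tamme \cite{LT} apply. The use of trace maps to prove descent goes back to \cite{CHSW}, and the idea of comparing the $K$-theory of a simplicial ring with its degree-wise $K$-theory is in \cite{Goo}.

\subsection*{Notation and conventions}
Put $P=\Z[\pi]$. Rings are commutative $P$-algebras and schemes are quasi-compact, quasi-separated $P$-schemes, unless stated otherwise. Tate rings are complete, $\pi$ is a pseudo-uniformizer in them, and rings of definition contain $\pi$. We write $A^\circ\subseteq A$ for the ring of power bounded elements. Let $\cC$ be the category of $\pi$-torsion free, $\pi$-adically complete rings, i.e.\ of rings of definition. We write $X/\pi^j$ for the ordinary and $X\dq\pi^j$ for the derived base change of $X$ along $P\to P/\pi^j$. The symbol $\ut$ stands for a finite set of variables.

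For pro-spectra we follow \cite[Sec.~2]{KSTI}. A \emph{tower} is an inverse system indexed by the positive integers. Finite limits and colimits in $\Pro(\Sp)$ are computed level-wise, but infinite colimits are not. The inclusion $\Sp\to\Pro(\Sp)$ preserves colimits, being left adjoint to $\lim$. Weakly equivalent pro-spectra have the same maps to any bounded above spectrum.

The letter $K$ denotes non-connective $K$-theory, $k=\tau_{\geq0}K$, and
\[
S(X)=K(X\on(\pi))=\fib\bigl(K(X)\to K(X[\tfrac1\pi])\bigr).
\]
We use the following classical facts, see \cite{TT} and \cite[Ch.~III--V]{Wei}.
\begin{itemize}
\item[(K1)] $K$ and $S$ satisfy Nisnevich descent and the Bass fundamental theorem. They are finitary, i.e.\ they send cofiltered limits with affine transition maps to colimits.
\item[(K2)] If $R\to R'$ is a map of $\pi$-torsion free rings which is bijective modulo $\pi$, then $S(R)\simeq S(R')$.
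\item[(K3)] The relative $K$-theory of a nilpotent ideal is $1$-connective. The total fibre of $K$ on a Milnor square is connective.
\end{itemize}

\section{Recollections, and two theories on models}

\subsection{Pro-homotopy \textit{K}-theory}
As in \cite[Sec.~2.1]{KSTII} let
\[
P[\Delta^p_j]=P[t_0,\dots,t_p]/(t_0+\dots+t_p-\pi^j).
\]
These rings form a tower of simplicial rings $P[\Delta_j]$ with transition maps $t_i\mapsto\pi t_i$. We write $X[\Delta_j]$ for the base change to $X$, and $A_0\langle\Delta_j\rangle$ for the degree-wise completion of $A_0[\Delta_j]$. Recall that
\[
K^{\pi^\infty}(X\on(\pi))=\prolim{j}|S(X[\Delta_j])|.
\]

The simplicial ring $P[\Delta_j]$ is the bar construction on the two maps $P[s]\to P$ given by $s\mapsto0$ and $s\mapsto\pi^j$. So the augmentation $t_i\mapsto 0$ makes it a free resolution of $P/\pi^j$. For a localizing invariant $E$ in the sense of \cite{LT} we put
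\[
G^E_j(X)=\fib\bigl(|E(X[\Delta_j])|\to E(X\dq\pi^j)\bigr),
\]
and we abbreviate $G_j=G_j^K$. We also put
\[
\Kc(X)=\prolim{j}K(X\dq\pi^j),
\]
which is the usual continuous $K$-theory if $X$ is $\pi$-torsion free.

\begin{defn}\label{def:H}
Let $\cH(X)=\cofib\bigl(K^{\pi^\infty}(X\on(\pi))\to\Kc(X)\bigr)$, where the map is induced by the augmentations.
\end{defn}

The tower $|K(X[\frac1\pi][\Delta_j])|$ is constant with value $KH(X[\frac1\pi])$ by \cite[Lem.~2.3]{KSTII}. Hence there is a natural fibre sequence
\begin{equation}\label{eq:GH}
\prolim{j}G_j(X)\to KH(X[\tfrac1\pi])\to\cH(X).
\end{equation}

\begin{lemma}\label{lem:special}
If $\pi=0$ on $X$, then $G_{j+1}(X)\to G_j(X)$ is null.
\end{lemma}
\begin{proof}
For a degree-wise flat simplicial $\Z$-algebra $B_\bullet$ let $\Phi(B_\bullet)$ be the fibre of $|K(X\otimes_\Z B_\bullet)|\to K(X\otimes^L_\Z|B_\bullet|)$. This is functorial in $B_\bullet$, and $G_j(X)=\Phi(P[\Delta_j]/\pi)$. Modulo $\pi$ the transition map is $t_i\mapsto0$. It factors through the constant simplicial ring $\Z$, and $\Phi(\Z)=0$.
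\end{proof}

\begin{prop}\label{prop:H}
Let $A_0\in\cC$ and $A=A_0[\frac1\pi]$.
\begin{enumerate}
\item The map $\cH(A_0)\to\prolim{t\mapsto\pi t}\cH(A_0\langle t\rangle)$ is an equivalence.
\item $\cH(A_0)$ is weakly equivalent to the $\A^1$-localization $\prolim{j}|\Kc(A\langle\Delta_j\rangle)|$ of continuous $K$-theory considered in \cite[Cor.~2.9]{KSTII}.
\end{enumerate}
\end{prop}
\begin{proof}
The analogue of (1) holds for $K^{\pi^\infty}(-\on(\pi))$ by (K2) and \cite[Lem.~2.2]{KSTII}, which has no finiteness hypothesis. It holds for $\Kc$ because $\pi^jt=0$ modulo $\pi^j$. This gives (1).

By (K2), the $\A^1$-localization is weakly equivalent to the cofibre of
\[
K^{\pi^\infty}(A_0\on(\pi))\to\prolim{j}\bigl|\prolim{m}K((A_0/\pi^m)[\Delta_j])\bigr|,
\]
the realization being formed in $\Pro(\Sp)$. The map $K((A_0/\pi^m)[\Delta_j])\to K((A_0/\pi)[\Delta_j])$ has connective fibre, and its target is independent of $m$. Realizations of uniformly bounded below pro-simplicial spectra can be computed level-wise up to weak equivalence \cite[Lem.~2.8]{KSTII}. So we may move the realization inside the pro-system over $m$. For fixed $m$, the augmentations identify the pro-simplicial ring $\{(A_0/\pi^m)[\Delta_j]\}_j$ with $A_0/\pi^m$. Thus the displayed map is weakly equivalent to the one in Definition~\ref{def:H}.
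\end{proof}

\subsection{The defect}
For a tower $T=(T_j)$ of simplicial spectra put
\[
D(T)=\colim_n\ \prolim{j}|\tau_{<-n}T_j|.
\]
Here the truncation is applied in each simplicial degree, and the colimit is formed in $\Pro(\Sp)$.

\begin{lemma}\label{lem:D}
The functor $D$ is exact. It vanishes on $T$ in each of the following cases: the spectra $T_{j,p}$ are uniformly bounded below; $T$ is constant in $j$ and $p$; all maps $T_{j+1}\to T_j$ are null.
\end{lemma}
\begin{proof}
Let $T'\to T\to T''$ be a cofibre sequence, and let $C_n$ be the total cofibre of the sequence obtained by applying $\tau_{<-n}$. Then $C_n$ is concentrated in degrees $\leq1-n$. It is also the suspension of the corresponding total cofibre for $\tau_{\geq-n}$, so it is concentrated in the single degree $1-n$. By the object-wise $t$-structure on towers of simplicial spectra, the map $C_n\to C_{n+1}$ is null. A sequential colimit along null maps vanishes, so $D$ is exact.

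In the first case the terms of the colimit defining $D(T)$ vanish for large $n$, and in the third case they vanish for all $n$. In the second case $D(T)$ is the spectrum $\colim_n\tau_{<-n}T=0$.
\end{proof}

\begin{defn}
For a scheme $X$ we put $\cD(X)=D\bigl((S(X[\Delta_j]))_j\bigr)$ and
\[
S^\flat(X)=\colim_n\ \prolim{j}|\tau_{\geq-n}S(X[\Delta_j])|,\qquad
\cK(X)=\cofib\bigl(S^\flat(X)\to\Kc(X)\bigr).
\]
\end{defn}

The cofibre of $S^\flat(X)\to K^{\pi^\infty}(X\on(\pi))$ is $\cD(X)$, so we have a fibre sequence
\begin{equation}\label{eq:DKH}
\cD(X)\to\cK(X)\to\cH(X).
\end{equation}
By (K2), none of its terms changes when a $\pi$-torsion free ring is replaced by its completion.

We need a second description of $\cD$. Put
\[
\Kb(X)=\cofib\bigl(S(X)\to K(X/\pi)\bigr)=K(X/\pi)\sqcup_{K(X)}K(X[\tfrac1\pi]).
\]
The tower $K((X/\pi)[\Delta_j])$ is the sum of the constant object $K(X/\pi)$ and a tower with null transition maps. Lemma~\ref{lem:D} therefore gives
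\begin{equation}\label{eq:Dbar}
\Sigma\cD(X)\simeq D\bigl((\Kb(X[\Delta_j]))_j\bigr).
\end{equation}

\subsection{The fibre sequence for an arbitrary Tate ring}

\begin{thm}\label{thm:fund}
For $A_0\in\cC$ and $A=A_0[\frac1\pi]$ there is an equivalence $\Kan(A)\simeq\cK(A_0)$, natural in $A_0$. Hence there are fibre sequences of pro-spectra
\[
S^\flat(A_0)\to\Kc(A_0)\to\Kan(A),\qquad \cD(A_0)\to\Kan(A)\to\cH(A_0).
\]
\end{thm}

We first recall the definition of $\Kan$, see \cite[Sec.~2.2]{KSTII}. For a functor $E$ from $\cC$ to $\Sp$ or $\Pro(\Sp)$ one sets
\[
\Lambda E(A_0)=\fib\bigl(E(A_0\langle t\rangle)\sqcup_{E(A_0)}E(A_0\langle t^{-1}\rangle)\to E(A_0\langle t,t^{-1}\rangle)\bigr).
\]
If $E$ is a $k$-module, the product with the class of $t$ gives a map
\[
\lambda\colon E(A_0)\to\Omega E(A_0\langle t,t^{-1}\rangle)\to\Lambda E(A_0),
\]
and the analytic Bass construction is $E^B=\colim_n\Lambda^nE$, with transition maps $\Lambda^n(\lambda)$. For a spectrum valued $E$ put $E^\Delta(A_0)=\prolim{j}|E(A_0\langle\Delta_j\rangle)|$. The operation $(-)^\Delta$ commutes with $\Lambda$, so
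\[
E^{\Delta,B}=\colim_n(\Lambda^nE)^\Delta\quad\text{in }\Pro(\Sp).
\]
This is exact in $E$. By definition, $\Kan(A)=E^{\Delta,B}(A_0)$ for $E=k(-[\frac1\pi])$.

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
We follow the proof of \cite[Thm.~2.4]{KSTII}, but keep track of the colimit. Put $s=\tau_{\geq0}S$. The total cofibre $C$ of $s\to k\to k(-[\frac1\pi])$ is concentrated in degree $0$. The map $\lambda\colon C\to\Lambda C$ factors through a functor concentrated in degree $-1$, so it is null. Hence $C^{\Delta,B}=0$, and we get a fibre sequence
\[
s^{\Delta,B}(A_0)\to k^{\Delta,B}(A_0)\to\Kan(A).
\]
By Claim~\ref{claim:conn} below, the augmentations identify $k^\Delta$ with $k^{\cont}=\prolim{j}k(-/\pi^j)$. Moreover $k^{\cont,B}\simeq K^{\cont,B}\simeq\Kc$ on all of $\cC$ by \cite[Ex.~2.5]{KSTII}. So the middle term is $\Kc(A_0)$.

By (K1) and (K2), the map $\lambda\colon S\to\Lambda S$ is an equivalence, and the map whose fibre defines $\Lambda S$ is injective on homotopy groups. The pushout in the definition of $\Lambda$ is formed along split injections, so it commutes with truncation. Therefore
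\begin{equation}\label{eq:Lambda}
\Lambda\tau_{\geq-n}S\simeq\tau_{\geq-n-1}\Lambda S\simeq\tau_{\geq-n-1}S.
\end{equation}
By induction, the maps $\Lambda^ns\to\Lambda^nS\simeq S$ identify the sequence $(\Lambda^ns)_n$ with $(\tau_{\geq-n}S)_n$. Thus $s^{\Delta,B}\to S^{\Delta,B}\simeq S^\Delta$ is the map $S^\flat\to K^{\pi^\infty}(-\on(\pi))$. Finally, $s^\Delta\to k^\Delta\to\Kc$ factors through $S^\Delta$. Applying $(-)^B$, we see that the first map of the fibre sequence above is the one defining $\cK$.
\end{proof}

The following is \cite[Thm.~6.9]{KSTI}, with a weak equivalence replaced by an equivalence.

\begin{claim}\label{claim:conn}
For $A_0\in\cC$ the map $k^\Delta(A_0)\to k^{\cont}(A_0)$ is an equivalence.
\end{claim}
\begin{proof}
Let $I_j$ be the kernel of $A_0\langle\Delta_j\rangle\to A_0/\pi^j$. The quotient $A_0\langle\Delta_j\rangle/A_0[\Delta_j]$ is uniquely $\pi$-divisible, so it equals $A\langle\Delta_j\rangle/A[\Delta_j]$. The last two simplicial rings have $\pi_0=0$ and are thus contractible. As $A_0[\Delta_j]$ resolves $A_0/\pi^j$, it follows that $I_j$ is contractible.

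Consider the simplicial subring $B_j=A_0+\pi I_j$ of $A_0\langle\Delta_j\rangle$. It contains the image of $A_0\langle\Delta_{j+1}\rangle$, so the inclusions form an isomorphism of pro-simplicial rings. The ideal $J=\pi I_j$ lies degree-wise in the Jacobson radical of $B_j$, and $B_j/J=A_0/\pi^{j+1}$. It suffices to show that $|k(B_j)|\to k(A_0/\pi^{j+1})$ is an equivalence.

In each simplicial degree the map on $K_0$ is injective because $J$ is radical, and surjective because $K_0(A_0)\cong K_0(A_0/\pi^{j+1})$. The map $\mathrm{GL}(B_j)\to\mathrm{GL}(A_0/\pi^{j+1})$ is surjective with contractible kernel $1+\mathrm{M}_\infty(J)$. Hence $|\mathrm{BGL}(B_j)^+|\to\mathrm{BGL}(A_0/\pi^{j+1})^+$ is a homology isomorphism of connected infinite loop spaces, and so an equivalence.
\end{proof}

\begin{cor}[Bass fundamental theorem]\label{cor:bass}
For every Tate ring $A$ the map $\lambda\colon\Kan(A)\to\Lambda\Kan(A)$ is an equivalence. Hence for all $i\in\Z$ the sequence
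\[
0\to\Kan_i(A)\to\Kan_i(A\langle t\rangle)\oplus\Kan_i(A\langle t^{-1}\rangle)\to\Kan_i(A\langle t,t^{-1}\rangle)\to\Kan_{i-1}(A)\to0
\]
is exact, and the product with $t$ splits the surjection. The same holds for $\cH$ on $\cC$.
\end{cor}
\begin{proof}
The map $\lambda$ is an equivalence for $\Kc$ and $S^\Delta$, hence for $\cH$. For $\Kan$ it remains to treat $S^\flat=\colim_n(\tau_{\geq-n}S)^\Delta$. By \eqref{eq:Lambda}, the cofibre $C_n$ of $\lambda$ on $\tau_{\geq-n}S$ is concentrated in degree $-n-1$. So $C_n\to C_{n+1}$ is null, and the cofibre $\colim_nC_n^\Delta$ of $\lambda$ on $S^\flat$ vanishes. The exact sequence is a formal consequence \cite[Prop.~4.13]{KSTI}.
\end{proof}

\section{Excision and modifications}

An \emph{abstract blow-up square} is a cartesian square of schemes
\begin{equation}\label{eq:abs}
\begin{tikzcd}
Z'\ar[r]\ar[d] & Y\ar[d,"f"]\\
Z\ar[r] & X
\end{tikzcd}
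\end{equation}
in which $Z\to X$ is a finitely presented closed immersion, and $f$ is proper and an isomorphism over $X\setminus Z$. We do not ask that $f$ be finitely presented. A proper morphism $Y\to X$ is \emph{admissible} if it is an isomorphism over $X[\frac1\pi]$.

We call an inclusion of rings $R\subseteq R'\subseteq R[\frac1\pi]$ \emph{bounded} if $\pi^NR'\subseteq R$ for some $N$, and \emph{ind-bounded} if $R'$ is a filtered union of bounded extensions of $R$. For example, $A_0\subseteq A^\circ$ is ind-bounded for every ring of definition $A_0$ of a Tate ring $A$.

\begin{thm}\label{thm:main}
Each of the functors $\cD$, $\cK$, $\cH$
\begin{enumerate}
\item sends Nisnevich squares, Milnor squares, and abstract blow-up squares to cartesian squares in $\Pro(\Sp)$;
\item sends admissible morphisms and ind-bounded inclusions to equivalences.
\end{enumerate}
\end{thm}

\begin{proof}
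By \eqref{eq:DKH} it is enough to treat $\cH$ and $\cD$. We use Claims~\ref{claim:G} and~\ref{claim:bound} below.

(1) The case of Nisnevich squares follows from Nisnevich descent for $K$-theory and the exactness of $D$. In particular, we may assume from now on that $X$ is affine. For $\cH$ the other two cases follow from \eqref{eq:GH}, Claim~\ref{claim:G}, and the same properties of $KH$.

For $\cD$, take a Milnor square or an abstract blow-up square and form its product with $\A^p$. By (K3), respectively Claim~\ref{claim:bound}, the total fibre of $K$ on this product is bounded below independently of $p$. The same holds after inverting $\pi$, hence it holds for $S$. Now apply Lemma~\ref{lem:D}.

(2) Let $Y\to X$ be the morphism in question, and let $\square$ be the square formed by $Y\to X$ and $Y/\pi\to X/\pi$. We assert that
\begin{itemize}
\item[($\alpha$)] $G_j(\square)$ is cartesian for every $j$;
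\item[($\beta$)] the total fibre of $K(\square\times\A^p)$ is bounded below independently of $p$.
\end{itemize}
For an admissible morphism $\square$ is an abstract blow-up square, and these are the two claims.

Next let $R\subseteq R'$ with $\pi^NR'\subseteq R$, and put $I=\pi^{N+1}R'$. This is an ideal of both rings, and $\pi^{N+1}\in I\subseteq\pi R$. So $\square$ is the composite of the squares
\[
\begin{tikzcd}
R\ar[r]\ar[d] & R/I\ar[r]\ar[d] & R/\pi\ar[d]\\
R'\ar[r] & R'/I\ar[r] & R'/\pi.
\end{tikzcd}
\]
The left one is a Milnor square. In the right one the horizontal maps have nilpotent principal kernels, and $G_j$ inverts such maps by the case $Y=\emptyset$ of \eqref{eq:abs}. This gives ($\alpha$). By (K3) the total fibre in ($\beta$) is connective. Both conclusions pass to filtered unions, so they hold for ind-bounded inclusions.

Now $Y[\frac1\pi]=X[\frac1\pi]$. By ($\alpha$) and Lemma~\ref{lem:special}, the map $\prolim{j}G_j(X)\to\prolim{j}G_j(Y)$ is an equivalence. So $\cH(X)\simeq\cH(Y)$ by \eqref{eq:GH}. By ($\beta$), the fibre of $\Kb(X[\Delta_j^p])\to\Kb(Y[\Delta_j^p])$ is bounded below independently of $j$ and $p$. So $\cD(X)\simeq\cD(Y)$ by \eqref{eq:Dbar} and Lemma~\ref{lem:D}.
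\end{proof}

\begin{claim}\label{claim:G}
For every $j$, the functor $G_j$ sends Milnor squares and abstract blow-up squares to cartesian squares. So does $KH$.
\end{claim}

\begin{claim}\label{claim:bound}
If in \eqref{eq:abs} the scheme $X$ is affine and $Y$ is covered by $r\geq1$ affine opens, then the total fibre of $K$ on \eqref{eq:abs} is $(1-r)$-connective.
\end{claim}

In both claims we may assume that the schemes in \eqref{eq:abs} are of finite type over $P$. Indeed, all functors involved are finitary Zariski sheaves, so we may take $X$ affine. By \cite[Tag 09ZR]{Stacks}, $Y$ is a cofiltered limit, along closed immersions, of proper, finitely presented $X$-schemes $Y_\alpha$. Over the quasi-compact open $X\setminus Z$ the ideal of $Y$ in $Y_\alpha$ is of finite type. Hence for large $\alpha$ the map $Y_\alpha\to X$ is an isomorphism there, and $Y_\alpha$ is covered by $r$ affines. These finitely presented data then descend to finitely generated subrings of $\cO(X)$.

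\begin{proof}[Proof of Claim~\ref{claim:G}]
A localizing invariant $E$ is called truncating if $E(R)\simeq E(\pi_0R)$ for all connective ring spectra $R$. By \cite[Thms.~3.3, A.2]{LT}, such an $E$ sends abstract blow-up squares to cartesian squares. It does the same for a pullback $R=R_1\times_{R_3}R_2$ of connective ring spectra with $\pi_0(R_1\otimes_RR_2)\cong\pi_0R_3$. This includes Milnor squares and their derived base changes along $P\to P/\pi^j$. The assertion on $KH$ is a known instance \cite[Sec.~3, App.~A]{LT}.

Call $E$ \emph{good} if $G_j^E$ sends both kinds of squares to cartesian squares. Good invariants are closed under shifts and extensions. There are two sources of them.

First, a truncating $E$ is good. Indeed, each $E(-[\Delta_j^p])$ has the required properties, and hence so does the realization. So does $E(-\dq\pi^j)$, where for abstract blow-up squares we use $E(X\dq\pi^j)\simeq E(X/\pi^j)$.

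Second, suppose that $E$ commutes with realizations of simplicial connective ring spectra. Since $|R[\Delta_j]|=R\dq\pi^j$, the functor $G_j^E$ vanishes on affine schemes, and by Zariski descent on all schemes. So $E$ is good. This applies to rational cyclic homology $HC$. It also applies to $TC/\ell$ for every prime $\ell$: the functor $THH$ preserves sifted colimits, and $TC/\ell$ preserves colimits of connective cyclotomic spectra \cite[Cor.~2.15]{CMM}.

The fibre of $K\to TC$ is truncating \cite{DGM}, so $K/\ell$ is good. By Goodwillie's theorems, the fibre of the Chern character $K_\Q\to HN$ to rational negative cyclic homology is truncating, and so is rational periodic homology $HP$; see \cite{Goo} and \cite[Sec.~3]{LT}. The fibre sequence $\Sigma HC\to HN\to HP$ now shows that $K_\Q$ is good. Thus the total fibre of $G_j$ on any of our squares vanishes rationally and modulo every prime, so it is zero.
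\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:bound}]
Let $Z_m\subseteq X$ and $Z'_m\subseteq Y$ be defined by the $m$-th power of the ideal of $Z$. Put $F_m=\fib(K(X,Z_m)\to K(Y,Z'_m))$, so that $F_1$ is the total fibre in question. As $X$ is noetherian, pro-cdh descent \cite[Thm.~A]{KStT} says that each tower $(\pi_iF_m)_m$ is pro-zero.

The cofibre of $F_m\to F_1$ is the fibre of $K(Z_m,Z)\to K(Z'_m,Z')$. By (K3) the source of this map is $1$-connective. By (K3) and Zariski descent on the separated scheme $Y$, its target is $(2-r)$-connective. So $\pi_iF_m\to\pi_iF_1$ is surjective for all $m$ and all $i\leq-r$. It is zero for large $m$, whence $\pi_iF_1=0$.
\end{proof}

For a Tate ring $A$ we now put
\[
\KHc(A)=\cH(A^\circ).
\]
By Theorem~\ref{thm:main}(2) this is equivalent to $\cH(X)$ for every ring of definition $A_0$ and every admissible $X\to\Spec(A_0)$. So there is a fibre sequence
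\begin{equation}\label{eq:fundKH}
K^{\pi^\infty}(X\on(\pi))\to\Kc(X)\to\KHc(A).
\end{equation}
By Proposition~\ref{prop:H}, $\KHc$ is pro-homotopy invariant and is the $\A^1$-localization of continuous $K$-theory; the notation is borrowed from \cite{DYZ}.

\begin{cor}[Milnor excision]\label{cor:milnor}
The functors $\Kan$ and $\KHc$ send every Milnor square of Tate rings to a cartesian square in $\Pro(\Sp)$.
\end{cor}
\begin{proof}
The square restricts to a Milnor square of rings of definition by the first part of \cite[Lem.~3.1]{KSTII}, which has no finiteness hypothesis. Apply Theorems~\ref{thm:fund} and~\ref{thm:main}(1).
\end{proof}

\begin{cor}[Uniform completion]\label{cor:uniform}
Let $A$ be a Tate ring, and let $A^u=(A^\circ)^\wedge[\frac1\pi]$ be its completion for the spectral seminorm. Then $\Kan(A)\simeq\Kan(A^u)$ and $\KHc(A)\simeq\KHc(A^u)$.
\end{cor}
\begin{proof}
The functors $\cK$ and $\cH$ invert both maps in $A_0\to A^\circ\to(A^\circ)^\wedge$.
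\end{proof}

\section{Descent and consequences}

\subsection{Rational coverings}
Let $(A,A^+)$ be an affinoid Tate ring and $X=\Spa(A,A^+)$. We do not assume that $\cO_X$ is a sheaf. Let $f_1,\dots,f_n\in A$ generate the unit ideal, and let $U_i=X(\frac{f_1,\dots,f_n}{f_i})$ be the associated standard rational covering. For $\emptyset\neq J\subseteq\{1,\dots,n\}$ put $U_J=\bigcap_{i\in J}U_i$. The limit of a presheaf over the \v{C}ech nerve of the covering is its limit over the $U_J$.

\begin{thm}\label{thm:descent}
The map $\Kan(A)\to\lim_J\Kan(\cO_X(U_J))$ is an equivalence of pro-spectra. The same holds for $\KHc$.
\end{thm}
\begin{proof}
We use the same model as \cite[Thm.~4.1]{KSTII}. After scaling by a power of $\pi$, the $f_i$ lie in a ring of definition $A_0$. The ideal they generate contains a power of $\pi$, so its blow-up $Y\to\Spec(A_0)$ is admissible. Let $V_J$ be the intersections of the standard charts of $Y$. The ring of functions on the affine scheme $V_J$ is
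\[
A_0[\,f_l/f_i : 1\leq l\leq n,\ i\in J\,]\subseteq A[\,1/f_i: i\in J\,].
\]
It is $\pi$-torsion free, and its completion is by definition a ring of definition of $\cO_X(U_J)$. Theorems~\ref{thm:fund} and~\ref{thm:main} give
\[
\Kan(A)\simeq\cK(A_0)\simeq\cK(Y)\simeq\lim_J\cK(V_J)\simeq\lim_J\Kan(\cO_X(U_J)).
\]
For $\KHc$, replace $\cK$ by $\cH$.
\end{proof}

\subsection{Adic spaces and cdh descent}
Let $\mathbf{Aff}$ be the opposite of the category of affinoid Tate rings in a fixed universe, with the topology of rational coverings. Standard rational coverings are stable under pullback and generate this topology \cite[Lem.~2.6]{Hub}. As in the proof of \cite[Cor.~4.3]{KSTII}, Theorem~\ref{thm:descent} therefore says that $\Kan$ and $\KHc$ are $\Pro(\Sp)$-valued sheaves on $\mathbf{Aff}$. They extend uniquely to functors on sheaves of spaces on $\mathbf{Aff}$ which send colimits to limits. In particular, they are defined and satisfy descent on all adic spaces over any affinoid Tate base.

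For a ring $R$ let $\widehat R\in\cC$ be the completion of $R$ modulo its $\pi$-power torsion. Let $\Spec(R)^{\ad}\in\mathbf{Aff}$ be given by $\widehat R[\frac1\pi]$ and the integral closure of $\widehat R$ in it. This functor preserves fibre products and sends coverings by principal opens to rational coverings. By gluing, every scheme $X$ has a generic fibre $X^{\ad}$, which is a sheaf on $\mathbf{Aff}$.

\begin{thm}\label{thm:cdh}
For every scheme $X$ there are natural equivalences
\[
\Kan(X^{\ad})\simeq\cK(X),\qquad\KHc(X^{\ad})\simeq\cH(X).
\]
In particular, both theories send the generic fibres of Nisnevich squares and of abstract blow-up squares to cartesian squares.
\end{thm}
\begin{proof}
All four functors are Zariski sheaves in $X$, so it suffices to give natural equivalences for $X=\Spec(R)$. The closed immersion defined by the $\pi$-power torsion is admissible. Hence $\cK(R)\simeq\cK(\widehat R)\simeq\Kan(\widehat R[\frac1\pi])$, and likewise for $\cH$.
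\end{proof}

This applies to the analytification of any abstract blow-up square over $\Spec(A)$, for $A$ a Tate ring. Indeed, let $Y\to\Spec(A)$ be proper and an isomorphism outside $V(g_1,\dots,g_n)$, with $g_i\in A_0$. By Nagata compactification there is a proper $A_0$-scheme $Y_0$ with $Y_0[\frac1\pi]=Y$. Together with $V(\pi g_1,\dots,\pi g_n)$ it forms an abstract blow-up square over $\Spec(A_0)$ which is a model of the given one.

\section{The dimension hypothesis}

\subsection{Finite dimensional Tate rings}

\begin{thm}\label{thm:findim}
Let $A$ be a Tate ring such that $\Spa(A,A^\circ)$ has finite Krull dimension.
\begin{enumerate}
\item The map $\Kan(A)\to\KHc(A)$ is an equivalence.
\item The map $\Kan(A)\to\prolim{t\mapsto\pi t}\Kan(A\langle t\rangle)$ is an equivalence.
\item For every ring of definition $A_0$ and every admissible $X\to\Spec(A_0)$ there is a fibre sequence
\[
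K^{\pi^\infty}(X\on(\pi))\to\Kc(X)\to\Kan(A).
\]
\end{enumerate}
\end{thm}

If $A_0$ is noetherian, then $\Spa(A,A^\circ)$ is the limit of the special fibres of the admissible blow-ups of $\Spec(A_0)$, so its dimension is at most $\dim(A_0)$. Thus the theorem applies to the Tate rings of \cite{KSTII}.

\begin{proof}
By Proposition~\ref{prop:vanishing} below, \eqref{eq:Dbar}, and Lemma~\ref{lem:D} we have $\cD(A^\circ[\ut])=0$. Theorem~\ref{thm:main}(2) gives $\cD(A_0\langle\ut\rangle)\simeq\cD(A_0[\ut])=0$. By Theorem~\ref{thm:fund}, $\Kan$ and $\KHc$ therefore agree on $A$ and on $A\langle t\rangle$. Now use Proposition~\ref{prop:H}(1) and \eqref{eq:fundKH}.
\end{proof}

The next proposition is a form of Weibel vanishing for continuous $K$-theory. For rigid spaces see \cite{Dah} and \cite{DYZ}; the use of the Zariski--Riemann space follows \cite{Dah}.

\begin{prop}\label{prop:vanishing}
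If $\Spa(A,A^\circ)$ has Krull dimension at most $d$, where $d\geq0$, then $\Kb(A^\circ[\ut])$ is $(-d)$-connective for every $\ut$.
\end{prop}
\begin{proof}
For a scheme $Y$ of finite type over $P$ put
\[
\Kh(Y)=\cofib\bigl(S(Y[\ut])\to\lim_mK(Y[\ut]/\pi^m)\bigr)\in\Sp.
\]
By pro-cdh descent \cite[Thm.~A]{KStT}, $\Kh$ inverts admissible morphisms. If $Y$ is affine, the fibre of $\Kh(Y)\to\Kb(Y[\ut])$ is the limit of a tower of $1$-connective spectra. So this map is bijective on negative homotopy groups. On the opens of $Y$ the functor $\Kh$ is a sheaf which vanishes over $Y[\frac1\pi]$. It thus defines a sheaf $F_Y$ on the space $|Y/\pi|$.

Consider the pairs $(R,Y)$ where $R\subseteq A^\circ$ is a finitely generated subring, $Y\to\Spec(R)$ is admissible, and $Y$ is $\pi$-torsion free. They form a cofiltered system. The limit $Z$ of the spaces $|Y/\pi|$ is $\Spa(A,A^\circ)$. Indeed, for fixed $R$ the limit over $Y$ is the space of valuations on $R[\frac1\pi]$ which are at most $1$ on $R$ and for which $\pi$ is topologically nilpotent \cite[Ch.~II, App.~A]{FK}, and this description passes to the union of the $R$.

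Let $p_Y\colon Z\to|Y/\pi|$ be the projections and $F=\colim p_Y^*F_Y$. The lattice of quasi-compact opens of $Z$ is the filtered colimit of those of the $|Y/\pi|$, and the sheaf condition on these lattices only involves finite limits. Hence
\[
F(Z)=\colim_{(R,Y)}\Kh(Y)=\colim_R\Kh(\Spec R).
\]
So $F(Z)$ and $\Kb(A^\circ[\ut])$ have the same negative homotopy groups. A spectral space of Krull dimension at most $d$ has homotopy dimension at most $d$ \cite[Thm.~3.12]{CM}. It therefore suffices to show that all stalks of $F$ are connective.

The negative homotopy groups of $F_z$ are those of $\Kb(O[\ut])$, where $O=\colim\cO_{Y,p_Y(z)}$. The ring $O$ is local and $\pi$-torsion free. Every finitely generated ideal of $O$ containing a power of $\pi$ is principal, since we can blow it up on some $Y$. Put $\mathfrak p=\bigcap_n\pi^nO$. Considering the ideals $(a,\pi^n)$, we see that each $a\notin\mathfrak p$ divides a power of $\pi$. It follows that $V=O/\mathfrak p$ is a $\pi$-torsion free valuation ring with $V/\pi=O/\pi$. By (K2), $\Kb(O[\ut])$ is the pushout of
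\[
K((V/\pi)[\ut])\leftarrow K(V[\ut])\to K(V[\tfrac1\pi][\ut]).
\]
Polynomial rings over valuation rings have no negative $K$-groups \cite[Thm.~3.3]{KM}, and $(V/\pi)_{\mathrm{red}}$ is a valuation ring. By (K1) and (K3) all three spectra are connective, and so is the pushout.
\end{proof}

\subsection{A noetherian counterexample}

\begin{thm}\label{thm:counter}
For every field $\kappa$ there is a Tate ring $B$ over $\kappa(\!(\pi)\!)$ with a noetherian ring of definition $B_0$ such that
\begin{enumerate}
\item $\Kan(B)\to\prolim{y\mapsto\pi y}\Kan(B\langle y\rangle)$ is not a weak equivalence;
\item $\Kan(B)$ is not weakly equivalent to any tower of spectra.
\end{enumerate}
In particular, $\Kan(B)$ is not weakly equivalent to $\KHc(B)$, and there is no weak fibre sequence $K^{\pi^\infty}(B_0\on(\pi))\to\Kc(B_0)\to\Kan(B)$.
\end{thm}

We fix some notation. In this subsection $R$ denotes a $\kappa$-algebra, to which $\pi$ is adjoined as a variable. Let $N(R)$ be the fibre of the map $\cK(R[\pi,t])\to\cK(R[\pi])$ given by $t\mapsto0$. Let $N_i(R)$ be its homotopy pro-groups, and let $\sigma$ be the endomorphism induced by $t\mapsto\pi t$. For $A=R(\!(\pi)\!)$, Theorem~\ref{thm:fund} gives
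\[
\Kan(A\langle t\rangle)\simeq\Kan(A)\oplus N(R).
\]
By Theorem~\ref{thm:main}, $N$ sends Milnor squares to cartesian squares and is invariant under quotients by finitely generated nilpotent ideals.

If $R$ is regular noetherian, then $S(R[\pi,\ut])\simeq S(R[\pi])$ for all $\ut$. In this case
\begin{equation}\label{eq:regular}
N(R)\simeq\prolim{j}\fib\bigl(K(R[\pi,t]/\pi^j)\to K(R[\pi]/\pi^j)\bigr),
\end{equation}
and $N_i(R)=0$ for $i\leq0$ by (K3). In particular, the unit $1+\pi st$ defines a map of pro-groups $\xi\colon\Z\to N_1(\kappa[s])$, and $\sigma^r\xi$ is given by $1+\pi^{r+1}st$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $R$ and $\beta_n$ as in Claim~\ref{claim:ring} below. Put $A=R(\!(\pi)\!)$, $B=A\langle t\rangle$, and $B_0=R[t][\![\pi]\!]$. We view $N_{-n}(R)$ as a summand of $\Kan_{-n}(B)$.

A non-zero map from $\Z$ to a pro-group stays non-zero after composition with a suitable map to a divisible group. So Claims~\ref{claim:uniform} and~\ref{claim:ring} give the following.
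\begin{itemize}
\item[($*$)] For every sequence of integers $r_n\geq0$ there is a map $\phi\colon\Kan(B)\to W$ to a bounded above spectrum such that $\pi_{-n}(\phi)\circ\beta_n\sigma^{r_n}\xi\neq0$ for all $n\geq0$.
\end{itemize}

Take $r_n=n$. Then $\phi\circ\sigma^n$ is non-zero on $N(R)$ for every $n$. Thus $\phi$ gives a non-zero element of
\[
\colim_\sigma\pi_0\Map(N(R),W)=\pi_0\Map\bigl(\prolim{\sigma}N(R),W\bigr),
\]
and $\prolim{\sigma}N(R)$ is not weakly contractible. So pro-homotopy invariance fails for $A$. As $A$ is a retract of $B$, it fails for $B$.

Suppose that $\Kan(B)$ is weakly equivalent to a tower $(T_j)$. For $n\geq1$, the composite
\[
N_1(\kappa[s])\xrightarrow{\beta_n}\Kan_{-n}(B)\to\pi_{-n}T_n
\]
factors through some level of \eqref{eq:regular}. It therefore kills $\sigma^{r_n}\xi$ for some $r_n$. Apply ($*$) to this sequence, with $r_0=0$. As $W$ is bounded above, $\phi$ factors through some $T_n$. Then $\pi_{-n}(\phi)$ kills $\beta_n\sigma^{r_n}\xi$, a contradiction. The last assertion follows because the cofibre of a map between towers is equivalent to a tower.
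\end{proof}

\begin{claim}\label{claim:uniform}
Let $B$ be a Tate ring, and let $\phi_n\colon\Kan_{-n}(B)\to Q_n$, $n\geq0$, be maps to divisible abelian groups. Then there is a map $\phi\colon\Kan(B)\to W$ with $W\in\Sp_{\leq0}$ such that each $\phi_n$ factors through $\pi_{-n}(\phi)$.
\end{claim}

\begin{claim}\label{claim:ring}
There are a noetherian $\kappa$-algebra $R$ and $\sigma$-equivariant maps $\beta_n\colon N_1(\kappa[s])\to N_{-n}(R)$ such that $\beta_n\sigma^r\xi\neq0$ for all $n,r\geq0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:uniform}]
Let $W_n$ be the spectrum representing the cohomological functor $T\mapsto\Hom(\pi_{-n}T,Q_n)$. Then $W_n\in\Sp_{\leq-n}$, and $\phi_n$ comes from a map $\Kan(B)\to W_n$. Let $W=\prod_nW_n$, the product being formed in $\Sp$. It suffices to show that
\[
\Map(T,W)\to\prod_n\Map(T,W_n)
\]
is an equivalence for $T=\Kan(B)$. It is one if the pro-spectrum $T$ is level-wise $(-m)$-connective, since then both sides equal $\prod_{n\leq m}\Map(T,W_n)$. Both sides send colimits in $T$ to limits. By definition $\Kan(B)$ is a sequential colimit whose $m$-th term is level-wise $(-m)$-connective.
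\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:ring}]
We construct finitely generated, geometrically integral $\kappa$-algebras $R_n$ with $\kappa$-rational maximal ideals $\fm_n\neq0$. Start with the cusp $R_0=\kappa[s^2,s^3]$ and $\fm_0=(s^2,s^3)$. Given $R_n$, choose a surjection $\kappa[\underline x]\to R_n$ from a polynomial ring, and define $R_{n+1}$ by the Milnor square
\[
\begin{tikzcd}
R_{n+1}\ar[r]\ar[d] & R_n\ar[d,"\mathrm{diag}"]\\
{\kappa[\underline x,u]}\ar[r] & R_n\times R_n,
\end{tikzcd}
\]
where the lower map is evaluation at $u=0$ and $u=1$. The ring $R_{n+1}$ lies between $\kappa[\underline x,u^2-u]$ and $\kappa[\underline x,u]$, so it is finitely generated and geometrically integral. Let $\fm_{n+1}$ be the preimage of $\fm_n$.

Let $R$ be the localization of $\bigotimes_{n\geq0}R_n$ at the complement of the union of the prime ideals generated by the $\fm_n$. For any family of pointed algebras with the properties above, this localization is noetherian. This is Hochster's version \cite[Prop.~1]{Hoc} of Nagata's construction. The local ring of $R$ at the $n$-th of these primes is $(R_n\otimes_\kappa L)_{\fm_n}$, where $L$ is the fraction field of the tensor product of the other factors.

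We identify the cokernel of the diagonal $N_i(R_n)\to N_i(R_n)^2$ with $N_i(R_n)$ by taking differences. The Milnor square then gives $\sigma$-equivariant boundary maps $\partial\colon N_i(R_n)\to N_{i-1}(R_{n+1})$. The conductor square of the cusp and nilinvariance give $N(R_0)\simeq N(\kappa[s])$. Define
\[
\beta_n\colon N_1(\kappa[s])\cong N_1(R_0)\xrightarrow{\partial^{n+1}}N_{-n}(R_{n+1})\to N_{-n}(R).
\]

Fix any field extension $L/\kappa$ and put $O_m=(R_m\otimes_\kappa L)_{\fm_m}$ for all $m$. By the description of the local rings of $R$, it suffices to show that $\partial^{n+1}\sigma^r\xi$ has non-zero image in $N_{-n}(O_{n+1})$. Extending scalars and localizing the Milnor square, we get a Milnor square $O_{m+1}=C_m\times_{O_m\times O_m}O_m$ in which $C_m$ is a localization of a polynomial ring over $L$. Hence there are exact sequences
\[
N_i(C_m)\to N_i(O_m)\xrightarrow{\partial}N_{i-1}(O_{m+1}),
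\]
compatible with the previous boundary maps. The first map is the difference of the two evaluations. As $C_m$ is regular, $\partial$ is a monomorphism for $i\leq0$. So the kernel of $\partial^{n+1}\colon N_1(O_0)\to N_{-n}(O_{n+1})$ is the image of $N_1(C_0)$.

As before, $N(O_0)\simeq N(L[s]_{(s)})$. Using \eqref{eq:regular}, we define
\[
\delta\colon N_1(O_0)\xrightarrow{\det}\prolim{j}\bigl(L[s]_{(s)}[\pi,t]/\pi^j\bigr)^\times\to\prolim{j}L[\pi,t]/\pi^j,
\]
where the second map sends a unit $v$ to the value of $v^{-1}\,dv/ds$ at $s=0$. Both evaluations $C_0\to L[s]_{(s)}$ land in $O_0$, whose elements have vanishing derivative at $s=0$. By naturality of the determinant, $\delta$ kills the image of $N_1(C_0)$. But $\delta(\sigma^r\xi)=\pi^{r+1}t$, which is non-zero modulo $\pi^j$ for $j>r+1$. Hence $\partial^{n+1}\sigma^r\xi\neq0$ in $N_{-n}(O_{n+1})$.
\end{proof}

\end{document}
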